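\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Separation and equilibrium in random games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daskalakis, Dimakis and Mossel proved that the number of pure Nash equilibria of a random game on $G(n,p)$ is asymptotically $\operatorname{Poisson}(1)$ once $np\ge(2+\Omega(1))\log n$. We give a short, elementary proof of this theorem, with the same error bounds and over the same range of $p$. On any graph with $n$ vertices, we bound the distance to the Poisson law by $32(M+n)2^{-n}$, where $M$ counts the pairs of disjoint nonempty vertex sets with no edge between them. The two sets play symmetric roles, so we may assume that the second is the smaller, and a few lines then suffice to estimate $M$ in $G(n,p)$. We also give short proofs of the other two regimes of their double phase transition and of their Poisson limit for expanders.
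\end{abstract}

\section{Introduction}

In a large network an agent typically reacts to only a few of the other agents. The \emph{graphical games} of Kearns, Littman and Singh \cite{KLS} model this by placing the players on the vertices of a graph and letting each payoff depend only on the strategies of the player and of her neighbors. A \emph{pure Nash equilibrium} (PNE) is a choice of strategies from which nobody gains by departing alone. Some games have none, and one would like to know which graphs make a PNE likely when the payoffs are random.

Daskalakis, Dimakis and Mossel \cite{DDM} studied this question on the Erd\H{o}s--R\'enyi graph. As edges are added, equilibria first disappear and later return. Their main theorem describes the return: above average degree $2\log n$, the number of PNE is close to $\operatorname{Poisson}(1)$, as it is on the complete graph. The purpose of this paper is to simplify the proof of that theorem. The whole argument is in Section~\ref{sec:high}.

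\subsection{The model}

Let $G$ be a graph on a set $V$ of $n\ge2$ players, each having the strategies $0$ and $1$. We identify a strategy profile with the set $S\subseteq V$ of players who play $1$. We write $\N(v)$ for the set of neighbors of $v$, and $\N(S)$ for the set of vertices, inside or outside $S$, that have a neighbor in $S$.

All payoffs are drawn independently from an atomless distribution. For each choice of strategies by her neighbors, a player then almost surely has a unique best response, and these responses are independent fair bits. They determine the equilibria, so we take them as the definition of the game.

\begin{definition}[Random graphical games]
A game sampled from $\D_G$ is a family of independent uniform bits $\xi_v(R)$, indexed by $v\in V$ and $R\subseteq\N(v)$. A profile $S$ is a PNE if
\[
\xi_v\bigl(S\cap\N(v)\bigr)=\mathbf 1_S(v)\qquad\text{for every }v\in V.
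\]
We call this event $\A_S$; it has probability $2^{-n}$. To sample from $\D_{(n,p)}$, draw $G$ from $G(n,p)$ and then a game from $\D_G$.
\end{definition}

Throughout, $Z$ is the number of PNE, $W$ is a $\operatorname{Poisson}(1)$ variable, and $\log$ is the natural logarithm. As in \cite{DDM}, total variation distance is normalized as
\[
\|X-X'\|=\sum_{k\ge0}\bigl|\Prob[X=k]-\Prob[X'=k]\bigr|,
\]
so $\|X-X'\|\le2\,\Prob[X\ne X']$ under any coupling. A subscript $G$ means that the graph is fixed and the game is sampled from $\D_G$.

\subsection{Discussion}

\paragraph{The original argument.}
The proof in \cite{DDM} starts from the Poisson approximation theorem of Arratia, Goldstein and Gordon \cite{AGG}, which has two error terms $b_1$ and $b_2$. Averaging them over the graph leads to two binomial sums, of which the harder is
\[
2^{-n}\sum_{s=1}^n\binom ns\Bigl[\bigl(1+(1-p)^s\bigr)^{n-s}-\bigl(1-(1-p)^s\bigr)^{n-s}\Bigr].
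\]
Here $s$ is the size of a profile $S$. Most of the work is in an appendix, where this sum is estimated over four ranges of $s$ by series expansions, entropy bounds and numerically chosen cutoffs. Small $s$ is delicate, because $(1+(1-p)^s)^{n-s}$ then almost cancels $2^{-n}$.

\paragraph{A symmetry.}
The factor $(1+(1-p)^s)^{n-s}$ is the expected number of sets $T\subseteq V\setminus S$ with no edge to $S$. This suggests leaving the sum over $T$ unevaluated and counting the following objects.

\begin{definition}[Separated pair]
An ordered pair $(S,T)$ of disjoint nonempty subsets of $V$ is \emph{separated} if no edge joins $S$ to $T$. We write $M=M(G)$ for the number of separated pairs.
\end{definition}

We will see that this one number controls both error terms: for every graph,
\begin{equation}\label{eq:key}
\|Z-W\|_G\le 32\,(M+n)\,2^{-n}.
\end{equation}
Since $(S,T)$ is separated exactly when $(T,S)$ is, we need only count pairs with $|T|\le|S|$. The delicate terms, which have a small $S$ and a large $T$, are mirror images of easy ones and never have to be estimated. The only outside facts that we use are two standard bounds on sums of binomial coefficients, stated in \eqref{eq:binomial}.

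\subsection{Outline of main results}

\paragraph{PNE on random graphs.}
The following three statements are Theorems 1.9, 1.10 and 1.11 of \cite{DDM}. The first is our main subject. The other two complete the double phase transition and are not used in its proof.

\begin{theorem}[High connectivity]\label{thm:high}
For every $c>0$ there are $C,\kappa>0$ with the following property. Let $n\ge2$ and $p=(2+\eps)\log n/n$, where $c<\eps=\eps(n)\le n/\log n-2$. Then, with probability at least $1-2n^{-\eps/8}$, a graph $G$ drawn from $G(n,p)$ satisfies
\[
\|Z-W\|_G\le Cn^{-\eps/8}+e^{-\kappa n}.
\]
In particular, $\|Z-W\|\to0$ under $\D_{(n,p)}$ as $n\to\infty$.
\end{theorem}

\begin{theorem}[Medium connectivity]\label{thm:medium}
Under $\D_{(n,p)}$,
\[
\Prob[Z>0]\le
\begin{cases}
\exp(-\Omega(n^2p)) & \text{if } np\le1,\\
\exp(-\Omega(ne^{-2np})) & \text{if } 1<np<\frac12\log n.
\end{cases}
\]
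Hence $\Prob[Z>0]\to0$ whenever $n^2p\to\infty$ and $\frac12\log n-np\to\infty$.
\end{theorem}

\begin{theorem}[Low connectivity]\label{thm:low}
Fix $c>0$. If $p\le c/n^2\le1$, then under $\D_{(n,p)}$ we have $\Prob[Z>0]\ge(1-c/n^2)^{\binom n2}$, and this bound tends to $e^{-c/2}$.
\end{theorem}

Like \cite{DDM}, we make no claim about average degrees between $\frac12\log n$ and $2\log n$.

\paragraph{General graphs.}
A graph has \emph{$(\alpha,\delta)$-expansion} if $|\N(S)|\ge\min(n,\alpha|S|)$ whenever $|S|\le\lceil\delta n\rceil$. Inequality \eqref{eq:key} also yields Theorem 1.13 of \cite{DDM}, where the bound is stated as $O(n^{-\eps})+O(2^{-n/2})$.

\begin{theorem}[Expanders]\label{thm:expander}
Let $\eps>0$ and $\alpha=(1+\eps)\log_2n$. If $G$ has $(\alpha,1/\alpha)$-expansion, then
\[
\|Z-W\|_G\le64\,n^{-\eps}+32\,n2^{-n}.
\]
\end{theorem}

\subsection{Related work}

For games in which everyone interacts with everyone, the probability that a PNE exists was studied by Goldberg, Goldman and Newman \cite{GGN} and by Dresher \cite{Dresher}. Rinott and Scarsini \cite{RS} treated the number of PNE by the Chen--Stein method. Dilkina, Gomes and Sabharwal \cite{DGS} considered trees and bipartite graphs. Ismaili, Bampis, Maudet and Perny \cite{IBMP} studied random graphical games with more than two strategies, and Pradelski and Tarbush \cite{PT} extended the Poisson limit on expanders to any bounded number of strategies. Equilibria in our model are the fixed points of a random Boolean network; for the moments of their number on sparse directed graphs, see Marcus, Turner, Bunin and Derrida \cite{MTBD}. The only earlier proof of Theorem~\ref{thm:high} that we know is the one in \cite{DDM}.

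Several of our ingredients are borrowed. Sorting profiles according to whether $\N(S)=V$ comes from \cite{DDM}, and the probabilities in \eqref{eq:b1} and \eqref{eq:b2} below correspond to $b_1$ and $b_2$ there. The matching pennies obstruction in Section~\ref{sec:medium} and the final sum in Section~\ref{sec:det} are also from \cite{DDM}. Comparing the size-biased law of $Z$ with the law of $Z+1$ is the principle behind the Chen--Stein method \cite{Chen,BHJ}; Lemma~\ref{lem:poisson} is a crude version for mean one, which we prove directly. Counting empty cuts from their smaller side is familiar from the study of connectivity of random graphs \cite{ER,Gilbert}. What we add to the proof of Theorem~\ref{thm:high} is the reduction to the symmetric count $M$, which makes that device available.

\section{Random graphs}

\subsection{High connectivity}\label{sec:high}

The $\operatorname{Poisson}(1)$ probabilities satisfy $k\pi_k=\pi_{k-1}$. We first check that a law which nearly satisfies this recursion is nearly Poisson.

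\begin{lemma}\label{lem:poisson}
Let $X$ take values in $\{0,1,\dots\}$, and put $\pi_k=\Prob[X=k]$ and $\eta=\sum_{k\ge1}|k\pi_k-\pi_{k-1}|$. Then $\|X-W\|\le4\eta$.
\end{lemma}

\begin{proof}
Let $d_k=\pi_k-\pi_0/k!$ and $\Delta=\sum_k|d_k|<\infty$. We have $d_0=0$ and $kd_k=d_{k-1}+(k\pi_k-\pi_{k-1})$, so
\[
|d_k|\le\tfrac12|d_{k-1}|+|k\pi_k-\pi_{k-1}|\qquad(k\ge1).
\]
Summing gives $\Delta\le2\eta$. Since $\sum_kd_k=1-e\pi_0$,
\[
\|X-W\|\le\Delta+\sum_{k\ge0}\frac{|\pi_0-e^{-1}|}{k!}=\Delta+|e\pi_0-1|\le2\Delta\le4\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:graph}
Every graph $G$ on $n$ vertices satisfies $\|Z-W\|_G\le32(M+n)2^{-n}$.
\end{lemma}

\begin{proof}
Exchanging the names of the two strategies for every player in $S$ preserves both $\D_G$ and $Z$, and turns $\A_S$ into $\A_\emptyset$. Therefore
\begin{equation}\label{eq:bias}
k\,\Prob_G[Z=k]=\sum_{S\subseteq V}\Prob_G[Z=k,\ \A_S]=\Prob_G[Z=k\mid\A_\emptyset].
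\end{equation}
Let $Y$ be the number of equilibria $S$ with $\N(S)=V$. The event $\A_\emptyset$ involves only the bits $\xi_v(\emptyset)$, and $Y$ involves none of them, so the two are independent. We claim that
\begin{align}
\Prob_G[Z\ne Y]&\le(2M+n+1)\,2^{-n},\label{eq:b1}\\
\Prob_G[Z\ne Y+1\mid\A_\emptyset]&\le2M\,2^{-n}.\label{eq:b2}
\end{align}

For \eqref{eq:b1}, since each $\A_S$ has probability $2^{-n}$, it is enough to count the sets $S$ with $\N(S)\ne V$. At most $n+1$ of them have $|S|\le1$. For any other, choose $v\notin\N(S)$. Then $(S\setminus\{v\},\{v\})$ is a separated pair, and each pair arises from at most two sets $S$.

For \eqref{eq:b2}, condition on $\A_\emptyset$. Then $Z\ne Y+1$ only if there is an equilibrium $S\neq\emptyset$ for which $U=V\setminus\N(S)$ is nonempty. In the profile $S$, the players of $U$ see only zeros, so their best response is $0$. The best responses of the other players are still independent fair bits. Thus $\Prob_G[\A_S\mid\A_\emptyset]$ is zero if $U$ meets $S$, and is $2^{|U|-n}$ otherwise. In the latter case $(S,T)$ is separated for each of the $2^{|U|}-1\ge2^{|U|-1}$ nonempty sets $T\subseteq U$. In both cases
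\[
\Prob_G[\A_S\mid\A_\emptyset]\le2\cdot2^{-n}\,\#\{T:(S,T)\text{ is separated}\},
\]
and summing over $S$ proves \eqref{eq:b2}.

By independence, $\Prob_G[Y+1=k\mid\A_\emptyset]=\Prob_G[Y=k-1]$. The triangle inequality through this common value, together with \eqref{eq:b1} and \eqref{eq:b2}, gives
\[
\sum_{k\ge1}\bigl|\Prob_G[Z=k\mid\A_\emptyset]-\Prob_G[Z=k-1]\bigr|\le2(4M+n+1)2^{-n}\le8(M+n)2^{-n}.
\]
By \eqref{eq:bias}, the left-hand side is the quantity $\eta$ of Lemma~\ref{lem:poisson} for $X=Z$.
\end{proof}

It remains to count the separated pairs of $G(n,p)$. We use Hoeffding's inequality \cite{Hoeffding} and the usual bound on the number of small subsets: for real $\gamma>0$ and $0<m\le n$,
\begin{equation}\label{eq:binomial}
\sum_{s\le(1/2-\gamma)n}\binom ns\le2^ne^{-2\gamma^2n},
\qquad
\sum_{t\le m}\binom nt\le\Bigl(\frac{en}{m}\Bigr)^m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
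Since $\eps\log n\le n$, we have $n^{-\eps/8}\ge e^{-n/8}$. The distance never exceeds $2$, so by enlarging $C$ we may assume that $n$ is large in terms of $c$. Put
\[
\theta=\frac{1+\eps/4}{2+\eps},\qquad \gamma=\frac{c}{8+4c},\qquad m=\frac{n}{\sqrt{\log n}}.
\]
Then $e^{-p\theta n}=n^{-1-\eps/4}$, $\theta\le\frac12-\gamma$ and $pm^2\ge2n$.

By symmetry, $M$ is at most twice the number of separated pairs with $|T|\le|S|$. A given pair of disjoint nonempty sets is separated with probability $(1-p)^{|S||T|}\le e^{-p|S||T|}$. Every pair with $|T|\le|S|$ is of one of the following kinds.
\begin{enumerate}
\item[(i)] \emph{$|S|\ge\theta n$.} The expected number of such separated pairs is at most
\[
2^n\sum_{t\ge1}\binom nt e^{-p\theta nt}=2^n\bigl[(1+n^{-1-\eps/4})^n-1\bigr]\le2^{n+1}n^{-\eps/4},
\]
because $e^x-1\le2x$ on $[0,1]$. By Markov's inequality there are at most $2^{n+1}n^{-\eps/8}$ of them, except with probability at most $n^{-\eps/8}$.

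\item[(ii)] \emph{$|S|\ge|T|\ge m$.} No such pair is separated, except with probability at most
\[
3^ne^{-pm^2}\le(3/e^2)^n\le e^{-n/8}\le n^{-\eps/8}.
\]

\item[(iii)] \emph{$|S|<\theta n$ and $|T|<m$.} By \eqref{eq:binomial} there are at most $2^ne^{-2\gamma^2n}(en/m)^m$ such pairs, separated or not.
\end{enumerate}
With probability at least $1-2n^{-\eps/8}$, Lemma~\ref{lem:graph} therefore gives
\[
\|Z-W\|_G\le128\,n^{-\eps/8}+64\,e^{-2\gamma^2n}(en/m)^m+32\,n2^{-n}.
\]
As $(en/m)^m=e^{o(n)}$ and $\gamma<\frac14$, the last two terms add up to at most $e^{-\gamma^2n}$ when $n$ is large in terms of $c$. This is the required bound, with $\kappa=\gamma^2$. Averaging over $G$ shows that the distance under $\D_{(n,p)}$ is at most $(C+4)n^{-\eps/8}+e^{-\kappa n}$, which tends to $0$.
\end{proof}

\subsection{Medium connectivity}\label{sec:medium}

We use the same obstruction as \cite{DDM}, with a generating function in place of the exposure process.

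\begin{proof}[Proof of Theorem~\ref{thm:medium}]
The endpoints of an isolated edge have $16$ equally likely pairs of best response tables. In two of them one player copies and the other contradicts. This is the game of matching pennies, and it rules out a PNE. Different isolated edges have independent tables. Hence, if $I_n$ is the number of isolated edges of $G(n,p)$ and $\varphi_n(z)=\Ex[z^{I_n}]$, then $\Prob[Z>0]\le\varphi_n(7/8)$.

Conditioned on a given pair of vertices forming an isolated edge, the rest of the graph is distributed as $G(n-2,p)$. Summing over pairs,
\[
\varphi_n'(z)=\mu\,\varphi_{n-2}(z),\qquad\text{where }\mu=\binom n2p(1-p)^{2n-4}.
\]
Now build $G(n,p)$ by adding two vertices to $G(n-2,p)$. The smaller graph has at most $n/2$ isolated edges, and each independently ceases to be isolated with probability at most $4p$. So for $0<z\le1$,
\[
\varphi_n(z)\le\Ex\bigl[(z+4p(1-z))^{I_{n-2}}\bigr]\le e^{2np(1-z)/z}\,\varphi_{n-2}(z).
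\]
Let $h=1/(8+8np)$. On $[1-h,1]$ the exponential factor is at most $e^{2/7}<2$, so $(\log\varphi_n)'\ge\mu/2$ there. Integrating and using $\varphi_n(1)=1$, we get
\[
\Prob[Z>0]\le\varphi_n(7/8)\le\varphi_n(1-h)\le\exp\Bigl(-\frac{\mu}{16(1+np)}\Bigr).
\]
In both ranges of the theorem $np^2\to0$, so $\mu=\Omega(n^2pe^{-2np})$. Thus $\mu/(1+np)$ is $\Omega(n^2p)$ when $np\le1$, and $\Omega(ne^{-2np})$ when $np>1$.
\end{proof}

\subsection{Low connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
With probability $(1-p)^{\binom n2}\ge(1-c/n^2)^{\binom n2}$ the graph has no edges. In that case the profile in which each $v$ plays $\xi_v(\emptyset)$ is a PNE.
\end{proof}

\section{Deterministic graphs}\label{sec:det}

Lemma~\ref{lem:graph} gives the Poisson limit for every sequence of graphs with $M=o(2^n)$. Expansion is one way to ensure this.

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
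Let $(S,T)$ be separated. Then $T\subseteq V\setminus\N(S)$, so $\N(S)\ne V$. By expansion, every set of size $\lceil n/\alpha\rceil$, and hence every larger set, has neighborhood $V$. Thus $|S|<\lceil n/\alpha\rceil$, and expansion applied to $S$ gives $|\N(S)|\ge\alpha|S|$. For a given $S$ there are therefore at most $2^{n-\alpha|S|}$ choices of $T$, and
\[
M2^{-n}\le\sum_{s\ge1}\binom ns2^{-\alpha s}=(1+n^{-1-\eps})^n-1\le2n^{-\eps}.
\]
Now apply Lemma~\ref{lem:graph}.
\end{proof}

\end{document}
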